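\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vc}[1]{{\mathbf{#1}}}
\newcommand{\pr}{\mathbb{P}}

\begin{document}

\title{A short proof of the Shepp--Olkin entropy \\ monotonicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent Toss several independent coins, none of which favours heads, and count the heads. Shepp and Olkin predicted that making any one coin fairer raises the Shannon entropy of this count, and Hillion and Johnson proved them right. We give a short, self-contained proof of this theorem, including the case of equality. We write the derivative of the entropy as an integral of an expected hyperbolic sine, and find the sign of that expectation from a single first-order differential inequality.
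\end{abstract}

\section{Introduction and notation}

Let $B_1, \ldots, B_n$ be independent Bernoulli random variables with parameters $\vc{p} = (p_1, \ldots, p_n)$, and let $f$ be the mass function of $S = B_1 + \ldots + B_n$. With natural logarithms and $0 \log 0 = 0$, the entropy of $S$ is
$$ H(\vc{p}) = - \sum_{k=0}^n f(k) \log f(k). $$
This note concerns the following statement from \cite{shepp}.

\begin{conjecture}[Shepp--Olkin] \label{conj:so}
On the cube $[0,1/2]^n$, the function $H$ is non-decreasing in each coordinate.
\end{conjecture}

Hillion and Johnson \cite{HJ19} proved Conjecture \ref{conj:so} and identified the case of equality. Theirs is the only earlier proof that we know. They expand the derivative of $H$ as a series in the odd centred moments of certain mixing coefficients, and show that these coefficients form a concave sequence. They then bound each moment by a chain of summations by parts, which involves two families of auxiliary products and the complete homogeneous symmetric polynomials.

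Our contribution is a simpler route to the same result (Theorem \ref{thm:main}). We keep their coefficients and their insight that concavity is the property to use, but we do not estimate individual moments. We study instead the odd part $M$ of the moment generating function. The addition formulae for $\sinh$ and $\cosh$ give $M'(s) \leq \tanh(\delta s) M(s)$ for a suitable constant $\delta$, and this one inequality replaces the whole induction in \cite[Section 3 and Appendix B]{HJ19}. Controlling a moment generating function by a differential inequality is a familiar device in concentration of measure, as in Herbst's argument (see \cite{ledoux}) and in the work of Chatterjee \cite{chatterjee}. We also shorten the proof of concavity, which in \cite{HJ19} draws on quadratic identities from \cite{HJ16} and on Br\"{a}nd\'{e}n's result on iterated log-concavity \cite{branden}. Here it comes from evaluating one $3 \times 3$ determinant in two ways. Every step is proved below, and citations serve only to give credit.

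Shepp and Olkin also asked whether $H$ is jointly concave in $\vc{p}$. This was settled in \cite{HJ16, HJ17}, and Wang \cite{wang} has recently treated the same question for R\'{e}nyi and Tsallis entropies. We need none of these results, and we do not address the R\'{e}nyi and Tsallis monotonicity conjecture of \cite[Section 4]{HJ19}.

We begin with the usual reduction (see \cite{shepp, HJ19}). Since $H$ is continuous and symmetric, it is enough to study $\partial H/\partial p_n$ for $0 < p_n \leq 1/2$. Variables with $p_i = 0$ can be deleted, so we assume that $0 < p_i \leq 1/2$ for every $i$. The mass function $g$ of $B_1 + \ldots + B_{n-1}$ is then positive on $\{0, \ldots, n-1\}$ and zero at all other integers. Differentiating with the help of $f(k) = (1-p_n) g(k) + p_n g(k-1)$ gives
\begin{align}
\frac{\partial H}{\partial p_n} & = \sum_{k=0}^n \bigl( g(k) - g(k-1) \bigr) \log f(k), \label{eq:first} \\
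\frac{\partial^2 H}{\partial p_n^2} & = - \sum_{k=0}^n \frac{ \bigl( g(k) - g(k-1) \bigr)^2}{f(k)} < 0. \label{eq:second}
\end{align}
Thus \eqref{eq:first} is smallest when the last coin is fair. From here until Theorem \ref{thm:main}, and in the Appendix, we take $p_n = 1/2$, so that $f(k) = (g(k-1) + g(k))/2$.

\section{Entropy derivative as an integral}

\begin{definition} \label{def:b}
For $k = 0, \ldots, n$ and real $s$, put
$$ b_k := \frac{g(k-1) - g(k)}{g(k-1) + g(k)}, \qquad \qquad M(s) := \sum_{k=0}^n f(k) \sinh(s b_k). $$
\end{definition}

In terms of the mixing coefficients $\alpha_k$ of \cite{HJ16, HJ19}, we have $b_k = 2 \alpha_k - 1$. The definition shows that $b_0 = -1$, $b_n = 1$ and $|b_k| < 1$ for $0 < k < n$, and that
\begin{equation} \label{eq:basic}
g(k-1) = (1 + b_k) f(k), \qquad g(k) = (1 - b_k) f(k), \qquad \sum_{k=0}^n f(k) b_k = 0.
\end{equation}
Our starting point is an integral form of the series in \cite[Proposition 2.6]{HJ19}.

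\begin{proposition} \label{prop:integral} At $p_n = 1/2$,
$$ \frac{\partial H}{\partial p_n} = - 2 \int_0^\infty M(s) \, \frac{e^{-s}}{s^2} \, ds. $$
\end{proposition}

\begin{proof}
Add the telescoping sum $\sum_{k=0}^n \bigl( g(k-1) \log g(k-1) - g(k) \log g(k) \bigr) = 0$ to \eqref{eq:first}. By \eqref{eq:basic}, the result is
$$ \frac{\partial H}{\partial p_n} = \sum_{k=0}^n f(k) \varphi(b_k), \quad \mbox{where } \varphi(x) = (1+x) \log(1+x) - (1-x) \log(1-x). $$
For $|x| \leq 1$, the Taylor series of $\varphi$ gives
$$ \varphi(x) = 2x - 2 \sum_{r=1}^\infty \frac{x^{2r+1}}{2r(2r+1)} = 2x - 2 \int_0^\infty \bigl( \sinh(sx) - sx \bigr) \frac{e^{-s}}{s^2} \, ds. $$
To check the second equality, expand $\sinh$ and use $\int_0^\infty s^{2r-1} e^{-s} ds = (2r-1)!$. Termwise integration is valid because every term has the sign of $x$. Now put $x = b_k$, multiply by $f(k)$ and sum. The terms linear in $x$ vanish by \eqref{eq:basic}.
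\end{proof}

\begin{example} \label{ex:fair}
If every $p_i$ equals $1/2$, then $g(k) = g(n-1-k)$, so $f(n-k) = f(k)$ and $b_{n-k} = -b_k$. Hence $M$ vanishes identically and $\partial H/\partial p_n = 0$.
\end{example}

We will show that in every other case $M(s) < 0$ for all $s > 0$. For $k = 0, \ldots, n-1$, introduce the midpoints and half-increments
$$ c_k := \frac{b_{k+1} + b_k}{2}, \qquad \qquad d_k := \frac{b_{k+1} - b_k}{2}. $$
The hypothesis $p_i \leq 1/2$ is used only through the following concavity property of $(b_k)$, which is essentially \cite[Proposition 2.8]{HJ19}.

\begin{proposition} \label{prop:concave}
We have $d_0 \geq d_1 \geq \ldots \geq d_{n-1} > 0$. If some $p_i < 1/2$ (so that $n \geq 2$), then $d_0 > d_1$.
\end{proposition}

\begin{proof} The determinant calculation is given in Appendix \ref{sec:concave}. \end{proof}

\section{Proof of the monotonicity theorem}

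The next proposition is the main step.

\begin{proposition} \label{prop:sign}
If some $p_i < 1/2$, then $M(s) < 0$ for all $s > 0$.
\end{proposition}

\begin{proof}
Substitute $f(k) = (g(k-1) + g(k))/2$ in $M$ and $f(k) b_k = (g(k-1) - g(k))/2$ in $M'$, and collect the terms containing $g(k)$. Since $b_{k+1} = c_k + d_k$ and $b_k = c_k - d_k$, we find
\begin{align*}
M(s) & = \sum_{k=0}^{n-1} g(k) \, \frac{\sinh(s b_{k+1}) + \sinh(s b_k)}{2} = \sum_{k=0}^{n-1} g(k) \sinh(s c_k) \cosh(s d_k), \\
M'(s) & = \sum_{k=0}^{n-1} g(k) \, \frac{\cosh(s b_{k+1}) - \cosh(s b_k)}{2} = \sum_{k=0}^{n-1} g(k) \sinh(s c_k) \sinh(s d_k).
\end{align*}
Therefore, for any constant $\delta$,
\begin{equation} \label{eq:ode}
\cosh(\delta s) M'(s) - \sinh(\delta s) M(s) = \sum_{k=0}^{n-1} g(k) \sinh(s c_k) \sinh \bigl( s (d_k - \delta) \bigr).
\end{equation}

We choose $\delta$ so that $c_k$ and $d_k - \delta$ change sign at the same place. By Proposition \ref{prop:concave} the $b_k$ increase, so the $c_k$ increase from $c_0 = (b_1 - 1)/2 < 0$ to $c_{n-1} = (1 + b_{n-1})/2 > 0$. Let $m \geq 1$ be the first index with $c_m \geq 0$, and take $\delta = d_m > 0$. Then
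$$ c_k < 0 \leq d_k - \delta \quad \mbox{for } k < m, \qquad \qquad d_k - \delta \leq 0 \leq c_k \quad \mbox{for } k \geq m. $$
For $s > 0$, every term on the right of \eqref{eq:ode} is therefore at most zero. The term $k = 0$ is strictly negative, because $d_0 > d_1 \geq \delta$. Hence
$$ M'(s) < \tanh(\delta s) M(s) \qquad \mbox{for } s > 0. $$
This says that $M(s) \, (\cosh \delta s)^{-1/\delta}$ has negative derivative on $(0,\infty)$. As this function vanishes at $s = 0$, it is negative for all $s > 0$.
\end{proof}

Conjecture \ref{conj:so} follows, together with the case of equality found in \cite[Theorem 3.6]{HJ19}.

\begin{theorem}[Hillion--Johnson] \label{thm:main}
Let $\vc{p} \in [0,1/2]^n$ and suppose that $p_j > 0$. Then $\partial H/\partial p_j \geq 0$, with equality if and only if every $p_i$ belongs to $\{0, 1/2\}$. Consequently $H$ is non-decreasing, and indeed strictly increasing, in each coordinate on $[0,1/2]^n$.
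\end{theorem}

\begin{proof}
Delete the variables with $p_i = 0$ and relabel so that $j = n$. Suppose first that $p_n = 1/2$. If every $p_i$ equals $1/2$, the derivative is zero by Example \ref{ex:fair}. Otherwise it is strictly positive by Propositions \ref{prop:integral} and \ref{prop:sign}. If $p_n < 1/2$, then by \eqref{eq:second} the derivative strictly exceeds its value at $p_n = 1/2$, so it is strictly positive. The last assertion follows because $H$ is continuous on the closed cube.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:concave}} \label{sec:concave}

We use a special case of the classical total positivity of Bernoulli convolutions (see \cite{karlin}), and include its proof.

\begin{lemma} \label{lem:tp}
Let $h$ be the mass function of a finite, possibly empty, sum of independent Bernoulli variables, and let $R(j) = (h(j), h(j-1), h(j-2))$. For all integers $j_1 \leq j_2 \leq j_3$, the matrix with rows $R(j_1), R(j_2), R(j_3)$ has non-negative determinant.
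\end{lemma}

\begin{proof}
We use induction on the number of variables. Equal indices give determinant zero, so let $j_1 < j_2 < j_3$. For the empty sum, the matrix is either the identity or has a zero row. Adding a Bernoulli$(p)$ variable replaces $R(j)$ by $(1-p) R(j) + p R(j-1)$. By multilinearity, the new determinant is a non-negative combination of the old determinants at the triples $(j_1 - e_1, j_2 - e_2, j_3 - e_3)$ with $e_1, e_2, e_3 \in \{0,1\}$. All these triples are non-decreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:concave}]
First, $d_{n-1} = (1 - b_{n-1})/2 > 0$. Now fix $0 \leq k \leq n-2$, and write $[u(j), v(j), w(j)]$ for the determinant with rows $(u(j), v(j), w(j))$, $j = k, k+1, k+2$. We evaluate
$$ W := [\, g(j), \; g(j-1), \; 2 j f(j) \,] $$
in two ways. By \eqref{eq:basic}, we can take the factor $f(j)$ out of row $j$. What remains is $[1 - b_j, 1 + b_j, 2j] = 4 [1, b_j, j] = 4(2 b_{k+1} - b_k - b_{k+2})$, so
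\begin{equation} \label{eq:W1}
W = 8 f(k) f(k+1) f(k+2) \, (d_k - d_{k+1}).
\end{equation}

For $i < n$, let $h_i$ be the mass function of $S - B_i - B_n$. Then
\begin{align*}
g(j) & = (1-p_i) h_i(j) + p_i h_i(j-1) \qquad \mbox{for each } i < n, \\
2 j f(j) & = 2 \sum_{i=1}^n \pr(B_i = 1, S = j) = g(j-1) + \sum_{i=1}^{n-1} p_i \bigl( h_i(j-1) + h_i(j-2) \bigr).
\end{align*}
Insert the second formula in the third column of $W$. The term $g(j-1)$ repeats the second column and contributes nothing. In the $i$th remaining term, use the first formula to express all three columns through $h_i$. This gives
\begin{align}
W & = \sum_{i=1}^{n-1} p_i \, [h_i(j), h_i(j-1), h_i(j-2)] \, \det \begin{pmatrix} 1-p_i & 0 & 0 \\ p_i & 1-p_i & 1 \\ 0 & p_i & 1 \end{pmatrix} \notag \\
& = \sum_{i=1}^{n-1} p_i (1-p_i)(1 - 2p_i) \, [h_i(j), h_i(j-1), h_i(j-2)]. \label{eq:W2}
\end{align}
Since $p_i \leq 1/2$, Lemma \ref{lem:tp} shows that every term is non-negative, and \eqref{eq:W1} gives $d_k \geq d_{k+1}$. When $k = 0$, the $i$th determinant in \eqref{eq:W2} is triangular and equals $h_i(0)^3 > 0$. Hence $d_0 > d_1$ as soon as some $p_i < 1/2$.
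\end{proof}

\begin{remark}
By the Desnanot--Jacobi identity, the equality of \eqref{eq:W1} and \eqref{eq:W2} is equivalent to the difference of the two cubic identities in \cite[Appendix A]{HJ19}. Only its derivation is new here.
\end{remark}

\end{document}
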